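\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^N}
\newcommand{\diff}{\,\mathrm{d}}
\let\le=\leqslant
\let\ge=\geqslant
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal mass blow-up for an inhomogeneous NLS]
{A short proof of the classification of minimal mass blow-up solutions
for an $L^2$ critical inhomogeneous NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combet and Genoud showed that every $H^1$ solution of
\[
i\partial_t u+\Delta u+|x|^{-b}|u|^{\frac{4-2b}{N}}u=0
\]
which has the mass of the ground state and blows up in finite time is a
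pseudo-conformal transform of a standing wave. We give a short proof of this
theorem for all $N\ge1$ and $0<b<\min\{2,N\}$. It needs neither a compactness
argument nor the second-order virial identity.
\end{abstract}

\maketitle


\section{Introduction}

This paper is concerned with the minimal mass blow-up solutions of the
inhomogeneous nonlinear Schr\"odinger equation
\begin{equation}\label{inls}
i\partial_t u+\Delta u+|x|^{-b}|u|^{p-1}u=0,\qquad u(0,\cdot)=u_0\in H^1(\rn),
\end{equation}
where $N\ge1$, $0<b<\min\{2,N\}$, and $p=1+\frac{4-2b}{N}$ is the $L^2$ critical
exponent. Our aim is a simpler proof of their classification, which is due to
Combet and Genoud~\cite{cg}. We start with the three facts about~\eqref{inls} that
we take from the literature. All three predate~\cite{cg} and are also used there.

The first is the Cauchy theory. The energy
\[
E(f)=\frac12\|\nabla f\|_2^2-P(f),\qquad
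P(f)=\frac1{p+1}\int|x|^{-b}|f|^{p+1}\diff x,
\]
is of class $C^1$ on $H^1$, with $P'(f)=|x|^{-b}|f|^{p-1}f\in H^{-1}$.
A \emph{solution} on an interval $I$ is a function $u\in C(I,H^1)$ satisfying the
equation in the sense of distributions; it then belongs to $C^1(I,H^{-1})$.
Two solutions on $I$ that agree at one time are equal, and every solution conserves
the mass $\|u(t)\|_2$ and the energy $E(u(t))$. See \cite[Appendix~K]{gs}, which
rests on \cite[Theorem~4.3.1]{caz}, and the summary in~\cite{g12}.

The second is that the stationary equation
\begin{equation}\label{sinls}
-\Delta\psi+\psi=|x|^{-b}|\psi|^{p-1}\psi
\end{equation}
has exactly one positive radial solution $\psi\in H^1$, the \emph{ground state}.
Uniqueness comes from \cite{tol}, \cite{g11} and \cite{yan} for $N=1$, $N=2$ and
$N\ge3$ respectively; see again~\cite{g12}.

The third is the sharp Gagliardo--Nirenberg inequality \cite[Corollary~2.3]{g12},
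\begin{equation}\label{GN}
2P(f)\le\left(\frac{\|f\|_2}{\|\psi\|_2}\right)^{p-1}\|\nabla f\|_2^2,
\qquad f\in H^1.
\end{equation}
It shows that solutions with $\|u_0\|_2<\|\psi\|_2$ are global, and that
\begin{equation}\label{posE}
E(f)\ge0\quad\text{whenever}\quad\|f\|_2=\|\psi\|_2.
\end{equation}

The scaling $f\mapsto\lambda^{N/2}f(\lambda\,\cdot)$ preserves the $L^2$ norm and
multiplies both $\|\nabla f\|_2^2$ and $P(f)$ by $\lambda^2$.
Accordingly, \eqref{inls} has the standing wave solutions
\begin{equation}\label{standing}
e^{i\gamma_0}e^{i\lambda_0^2t}\lambda_0^{N/2}\psi(\lambda_0x),
\qquad\lambda_0>0,\ \gamma_0\in\R.
\end{equation}
Their pseudo-conformal transforms
\begin{equation}\label{S.def}
S_{T,\lambda_0,\gamma_0}(t,x)=e^{i\gamma_0}e^{i\frac{\lambda_0^2}{T-t}}
e^{-i\frac{|x|^2}{4(T-t)}}\left(\frac{\lambda_0}{T-t}\right)^{N/2}
\psi\left(\frac{\lambda_0x}{T-t}\right)
\end{equation}
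have the critical mass $\|\psi\|_2$ and blow up at time $T$.
The classification says that there are no other such solutions.

\begin{theorem}[Combet--Genoud]\label{main.thm}
Let $0<T<\infty$, and let $u$ be a solution of~\eqref{inls} on $[0,T)$ with
$\|u_0\|_2=\|\psi\|_2$ and $\lim_{t\uparrow T}\|\nabla u(t)\|_2=+\infty$.
Then, for some $\lambda_0>0$ and $\gamma_0\in\R$,
\[
u(t)=S_{T,\lambda_0,\gamma_0}(t)\quad\text{for all }t\in[0,T).
\]
\end{theorem}

For $b=0$, the corresponding result is Merle's theorem~\cite{m93}, whose proof was
shortened by Hmidi and Keraani~\cite{hk} with the help of an inequality of
Banica~\cite{b}. For $b>0$, the earlier proofs known to us all have three stages.
One first rescales $u(t_n)$ along a sequence $t_n\uparrow T$ and extracts a limiting
profile, to show that the mass concentrates at the origin. This is done by
concentration-compactness in~\cite{cg}, and by a compactness theorem of
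Hmidi--Keraani type in the proof of Campos and Cardoso~\cite{cc}. The shortest
version, due to Cardoso and Farah~\cite{cf24}, uses the compact embedding of $H^1$
in $L^{p+1}(|x|^{-b}\diff x)$. Next, Banica's inequality gives finite variance.
Finally, the virial identity
$\frac{\mathrm d^2}{\mathrm dt^2}\|xu\|_2^2=16E(u_0)$, which has to be justified by
regularization, leads to a function of critical mass and zero energy. That function
is identified with the ground state, and the pseudo-conformal invariance completes
the proof.

We remove both the compactness argument and the virial identity.
With the single weight
\begin{equation}\label{theta}
\theta_R(x)=\min\{|x|,R\}^2,\qquad R>0,
\end{equation}
the argument is as follows. Inequality~\eqref{GN}, applied to
$(1-R^{-2}\theta_R)u$, gives $\int\theta_R|u(t)|^2\to0$ as $t\uparrow T$.
Applied to $e^{\pm i\theta_R}u$, it gives a linear differential inequality which
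improves this to $\|xu(t)\|_2\to0$. The inverse pseudo-conformal transform of $u$
is then an $H^1$ solution whose energy tends to zero. Since energy is conserved, it
is zero, and the transform is a standing wave. No subsequence is extracted, and the
pseudo-conformal invariance, which the earlier proofs need in addition to the virial
identity, is used only once.

Several of the underlying ideas are not new. Truncating a solution in order to prove
mass concentration goes back to Merle and Tsutsumi~\cite{mt} for radial solutions
with $b=0$. In the intercritical case, Cardoso and Farah~\cite{cf21} used the decay
of $|x|^{-b}$ in place of radial symmetry in such an argument. Testing~\eqref{posE}
with a phase is Banica's idea~\cite{b}, and integrating backwards from the blow-up
time is part of the scheme of \cite{m93,hk,cg}. Conservation of energy for the
transformed solution is the pseudo-conformal law of Ginibre and Velo~\cite{gv} in
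another form; this point of view is classical for $b=0$, see \cite{cw,caz}.
What we contribute is the way these ideas are combined to prove
Theorem~\ref{main.thm}.

Section~\ref{charact.sec} identifies the functions of critical mass and zero energy.
Section~\ref{conc.sec} proves mass concentration, and Section~\ref{pc.sec} verifies
the pseudo-conformal invariance. Theorem~\ref{main.thm} is proved in
Section~\ref{proof.sec}. No result of~\cite{cg} is assumed.

\begin{notation}
Functions are complex-valued unless stated otherwise. Integrals and function spaces
are over $\rn$, and $\|\cdot\|_q$ is the $L^q$ norm. The bracket
$\langle f,g\rangle$ is the extension of $\int f\bar g$ to $H^{-1}\times H^1$.
We write $C_R$ for positive constants that depend only on $N$, $b$ and $R$.
\end{notation}


\section{Variational characterization of the ground state}\label{charact.sec}

The following statement is \cite[Proposition~2]{cg}. We prove radial symmetry by
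rearrangement, as is done there, and then obtain positivity and the constancy of
the phase together from the positivity of a Green function.

We use two textbook facts. First, let $f\in H^1$, $g=|f|$, and let $g^*$ be the
symmetric decreasing rearrangement of $g$. Then $\|g^*\|_2=\|f\|_2$ and
$\|\nabla g^*\|_2\le\|\nabla g\|_2\le\|\nabla f\|_2$. Moreover, since $|x|^{-b}$ is
strictly decreasing in $|x|$, we have $P(g)\le P(g^*)$, with equality only if $g=g^*$
\cite[Theorems~3.4 and~6.17, Lemma~7.17]{ll}. Second, there is a strictly positive
$G\in L^1$ such that, for $F\in L^1+L^\infty$, the unique tempered solution of
$-\Delta h+h=F$ is $h=G*F$ \cite[Theorem~6.23]{ll}.

\begin{proposition}\label{charact.prop}
If $f\in H^1$ satisfies $\|f\|_2=\|\psi\|_2$ and $E(f)=0$, then
$f=e^{i\gamma}\lambda^{N/2}\psi(\lambda\,\cdot)$ for some $\lambda>0$ and $\gamma\in\R$.
\end{proposition}

\begin{proof}
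After scaling, we may assume that $(p-1)P(f)=\|\psi\|_2^2$. Let $g=|f|$.
By~\eqref{posE},
\[
0\le E(g^*)\le E(g)\le E(f)=0.
\]
Hence $P(g^*)=P(g)$, so $g$ is radial. Also, both $h=f$ and $h=g$ minimize $E$ on
the sphere $\|h\|_2=\|\psi\|_2$, so each satisfies $-\Delta h+\omega h=P'(h)$ for
some $\omega\in\R$. Pairing with $h$ and using $E(h)=0$, we find
$\omega\|\psi\|_2^2=(p-1)P(h)$. Thus $\omega=1$ in both cases.

The function $F=|x|^{-b}|f|^{p-1}f$ satisfies
$|F|\le|x|^{-b}(1+|f|^{p+1})\in L^1+L^\infty$. Therefore
\[
f=G*F\quad\text{and}\quad g=G*|F|.
\]
Since $G>0$, the radial solution $g$ of~\eqref{sinls} is positive, and so $g=\psi$.
Finally, $|G*F|=G*|F|<\infty$ almost everywhere. Equality in the triangle inequality
at one such point forces $F=e^{i\gamma}|F|$ a.e., for a constant $\gamma\in\R$.
Hence $f=e^{i\gamma}\psi$.
\end{proof}


\section{Mass concentration}\label{conc.sec}

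Cutting off $u$ away from the origin changes the potential energy only by a term of
lower order. The truncated function therefore nearly saturates~\eqref{GN}, and must
retain nearly all of the mass.

\begin{proposition}\label{conc.prop}
Let $u$ be as in Theorem~\ref{main.thm}. For every $R>0$,
\[
\Gamma_R(t):=\int\theta_R|u(t)|^2\diff x\longrightarrow0\quad\text{as }t\uparrow T.
\]
\end{proposition}

\begin{proof}
Put $\chi=1-R^{-2}\theta_R$ and $K=K(t)=\|\nabla u(t)\|_2$.
As $0\le\chi\le1$ and $|\nabla\chi|\le2/R$, conservation of mass gives
\[
\|\chi u\|_2^2\le\int\chi|u|^2\diff x=\|\psi\|_2^2-R^{-2}\Gamma_R,
\qquad\|\nabla(\chi u)\|_2\le K+C_R.
\]
Since $b<2$, we have $1-\chi^{p+1}\le(p+1)(1-\chi)\le(p+1)(|x|/R)^b$.
The classical Gagliardo--Nirenberg inequality, in which the gradient appears to the
power $N(p-1)/2=2-b$, then gives
\[
P(u)-P(\chi u)\le R^{-b}\|u\|_{p+1}^{p+1}\le C_RK^{2-b}.
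\]
By conservation of energy and by~\eqref{GN} applied to $\chi u$,
\[
K^2-2E(u_0)=2P(u)\le
\left(1-\frac{\Gamma_R}{R^2\|\psi\|_2^2}\right)^{\frac{p-1}2}(K+C_R)^2+C_RK^{2-b}.
\]
Divide by $K^2$ and let $t\uparrow T$. Since $K\to\infty$ and $b>0$, the expression
in the large parentheses, which lies in $[0,1]$, must tend to $1$.
\end{proof}


\section{Pseudo-conformal transformation}\label{pc.sec}

We shall pass from the blow-up solution to a solution that is global forward in
time. This is the transformation of \cite{g12,cg}, used in the opposite direction.

\begin{lemma}\label{pc.lem}
Let $u$ be a solution on $[0,T)$, with $T<\infty$, such that $xu\in C([0,T),L^2)$.
Define $v$ by
\begin{equation}\label{pc}
u(t,x)=s^{N/2}e^{-is|x|^2/4}\,v(s,sx),\qquad s=\frac1{T-t}.
\end{equation}
Then $v$ is a solution on $[1/T,\infty)$ with the same mass as $u$, and
\begin{equation}\label{Ev}
E(v(s))=s^{-2}E\bigl(e^{is|x|^2/4}u(t)\bigr).
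\end{equation}
\end{lemma}

\begin{proof}
The function $w=e^{is|x|^2/4}u(t)$ has gradient
$e^{is|x|^2/4}(\nabla u+\frac{is}2xu)$, so it depends continuously on $t$ in $H^1$.
Since $v(s,y)=s^{-N/2}w(y/s)$, we get $v\in C([1/T,\infty),H^1)$, and scaling gives
the equality of the masses and~\eqref{Ev}.

Let $y=sx$ and $A=s^{N/2+2}e^{-is|x|^2/4}$. From $\mathrm ds/\mathrm dt=s^2$ and
$N(p-1)/2=2-b$ we obtain
\begin{align*}
i\partial_tu&=A\Bigl(i\partial_sv+\frac is\,y\cdot\nabla v+\frac{iN}{2s}v
+\frac{|y|^2}{4s^2}v\Bigr),\\
\Delta u&=A\Bigl(\Delta v-\frac is\,y\cdot\nabla v-\frac{iN}{2s}v
-\frac{|y|^2}{4s^2}v\Bigr),\\
|x|^{-b}|u|^{p-1}u&=A\,|y|^{-b}|v|^{p-1}v.
\end{align*}
The first two identities hold for distributions, because~\eqref{pc} consists of a
smooth change of variables and a smooth nonvanishing factor. The third is a
pointwise identity between locally integrable functions. Adding the three shows
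that $v$ satisfies the equation.
\end{proof}


\section{Proof of Theorem~\ref{main.thm}}\label{proof.sec}

If $f\in H^1$ and $\theta$ is real and locally Lipschitz, with $f\nabla\theta\in L^2$,
then $e^{\pm i\theta}f\in H^1$. Expanding $|\nabla f\pm if\nabla\theta|^2$ gives, as
in~\cite{b},
\begin{equation}\label{phase}
E(e^{\pm i\theta}f)=E(f)\pm\int\nabla\theta\cdot\im(\bar f\nabla f)\diff x
+\frac12\|f\nabla\theta\|_2^2.
\end{equation}
When $\|f\|_2=\|\psi\|_2$, this is nonnegative for both signs, by~\eqref{posE}.

Let $u$ be as in Theorem~\ref{main.thm}, and write $E_0=E(u_0)\ge0$.

\medskip
\noindent\emph{Step 1: The variance is finite and tends to zero.}
Multiplication by the bounded Lipschitz function $\theta_R$ is continuous on $H^1$,
and $u\in C([0,T),H^1)\cap C^1([0,T),H^{-1})$. Hence $\Gamma_R$ is $C^1$, and the
equation gives
\[
\Gamma_R'=2\re\langle\partial_tu,\theta_Ru\rangle
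=2\int\nabla\theta_R\cdot\im(\bar u\nabla u)\diff x.
\]
Use the nonnegativity of~\eqref{phase} with $f=u(t)$ and $\theta=\theta_R$.
Since $|\nabla\theta_R|^2\le4\theta_R$, it yields
\begin{equation}\label{ode}
|\Gamma_R'|\le2E_0+4\Gamma_R.
\end{equation}
In particular, $e^{4t}(\Gamma_R(t)+E_0/2)$ is nondecreasing. By
Proposition~\ref{conc.prop}, its limit as $t\uparrow T$ is $e^{4T}E_0/2$. Thus
$\Gamma_R(t)\le\frac12E_0(e^{4(T-t)}-1)$ for every $R$, and monotone convergence gives
\begin{equation}\label{variance}
\|xu(t)\|_2^2\le\tfrac12E_0\bigl(e^{4(T-t)}-1\bigr),\qquad0\le t<T.
\end{equation}

Returning to~\eqref{ode}, we see that $|\Gamma_R'|\le2E_0e^{4T}$ for all $R$, so
$t\mapsto\|xu(t)\|_2^2$ is continuous. The map $t\mapsto xu(t)$ is also weakly
continuous in $L^2$, being bounded in $L^2$ and continuous in $L^2_{\mathrm{loc}}$.
Therefore $xu\in C([0,T),L^2)$.

\medskip
\noindent\emph{Step 2: The transformed solution has zero energy.}
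Let $v$ be the solution given by Lemma~\ref{pc.lem}. Add the two
identities~\eqref{phase} with $f=u(t)$ and $\theta=s|x|^2/4$, and discard
$E(e^{-i\theta}u(t))\ge0$. This gives
\[
0\le E\bigl(e^{is|x|^2/4}u(t)\bigr)\le2E_0+\frac{s^2}4\|xu(t)\|_2^2.
\]
By~\eqref{Ev} and~\eqref{variance},
\[
0\le E(v(s))\le2E_0(T-t)^2+\frac14\|xu(t)\|_2^2\longrightarrow0
\quad\text{as }t\uparrow T.
\]
But $v$ is a solution, so its energy is constant. Hence $E(v(1/T))=0$.

\medskip
\noindent\emph{Step 3: Conclusion.}
By Proposition~\ref{charact.prop},
$v(1/T)=e^{i\gamma}\lambda_0^{N/2}\psi(\lambda_0\,\cdot)$ for some $\lambda_0>0$ and
$\gamma\in\R$. Put $\gamma_0=\gamma-\lambda_0^2/T$. Then $v$ agrees at time $1/T$
with the standing wave~\eqref{standing}, and uniqueness gives
\[
v(s,y)=e^{i\gamma_0}e^{i\lambda_0^2s}\lambda_0^{N/2}\psi(\lambda_0y),\qquad s\ge1/T.
\]
Substituting this into~\eqref{pc}, we obtain $u=S_{T,\lambda_0,\gamma_0}$ on $[0,T)$.
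\hfill$\Box$

\begin{remark}
The hypothesis $b>0$ is essential in Proposition~\ref{conc.prop}, where it makes the
truncation error $K^{2-b}$ negligible compared with $K^2$. For $b=0$ that proposition
is false, since the mass can concentrate at any point. The argument above therefore
does not reprove Merle's theorem.
\end{remark}


\end{document}
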